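\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title{Scalar Curvature, Heat Flow and Collapsing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study closed manifolds with a lower scalar curvature bound whose heat
flows converge to that of a weighted manifold, possibly of smaller dimension.
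With no other curvature assumption, we bound the modified scalar curvature of
the limit from below in terms of a stabilized scalar curvature of the fibers.
For collapsing bundles with a given fiber, the lower bound always passes to the
limit if and only if no product of the fiber with a torus admits positive
scalar curvature. The sufficiency applies in particular to collapsing with
Ricci curvature bounded below.
\end{abstract}
\maketitle

\section{Introduction}

A lower bound on Ricci curvature survives measured Gromov--Hausdorff
convergence, collapsed or not, provided that one takes the limit measure into
account \cite{LV,Sturm}. For scalar curvature two things go wrong. A small
fiber of positive scalar curvature can hide the curvature of the base. Even
without collapsing, convergence of distances does not preserve a lower bound
\cite{LT}.

A positive result was found by Lott \cite{Lott}. A {\em weighted manifold} is a
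Riemannian manifold with a measure $\phi \dvol$, where $\phi = e^{-f}$. Its
Laplacian is $L = \Delta - \langle \nabla f, \nabla \cdot \rangle$. The
modified scalar curvatures of Perelman \cite{Perelman} and Lott are
\begin{equation}
R_\infty = R + 2 \Delta f - |\nabla f|^2, \qquad
R_q = R_\infty - \frac1q |\nabla f|^2 .
\end{equation}
We put $R_0 = R_\infty$ where $\nabla f = 0$, and $R_0 = -\infty$ elsewhere.
Lott proved an O'Neill inequality for these functions, for Riemannian
submersions whose fiber transport preserves measures up to constants. He
deduced that if manifolds with $R \ge r$ and {\em bounded sectional curvature}
collapse to a manifold, losing $q$ dimensions, then the limit has $R_q \ge r$.
He asked whether a two-sided Ricci bound would do.

In this paper we prove such results with no curvature assumption except
$R \ge r$. Lott's condition on a submersion says that it intertwines the heat
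flows of the total space and the base. We require this only in the limit, and
only in the sup norm.

Let $X$ be a closed connected manifold of dimension $n \ge 1$, with a metric $g$
and a weight $\phi$ of class $W^{2,s}$ for some $s > n$. Call $x \in X$
{\em good} if the first derivatives of $g$ and $\phi$ are differentiable at
$x$. Almost every point is good. Let $M_i$ be smooth closed weighted manifolds
of dimension $N = n+q \ge 2$, where $q \ge 0$, with Laplacians $L_i$. Let
$p_i : M_i \to X$ be smooth maps. We say that {\em the heat flows converge} if
\begin{equation} \label{heat}
\lim_{i \to \infty} \left\| e^{tL_i}(u \circ p_i) - (e^{tL} u) \circ p_i
\right\|_\infty = 0 \qquad \text{for all } t > 0, \ u \in C(X).
\end{equation}
That is, the image of Brownian motion on $M_i$ converges in law at each time,
uniformly in the starting point. We call $\{p_i\}$ {\em equicontinuous} if
$d(y_i, y_i') \to 0$ implies $d(p_i(y_i), p_i(y_i')) \to 0$. Gromov--Hausdorff
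approximations have this property.

The scalar curvature of a fiber will be measured by a variant of Gromov's
torus-stabilized scalar curvature \cite{Four}. Let $U \subset X$ be open and
connected. Let $F_i$ be the preimage under $p_i$ of a regular value in $U$,
with its normal framing. For $k \ge 0$, consider the closed framed submanifolds
$\Sigma$ of $p_i^{-1}(U) \times \R \times T^k$ that are framed cobordant there
to $F_i \times \{0\} \times T^k$. Give $\Sigma$ any weight, and any metric for
which the projection to $M_i$ is $1$-Lipschitz. Taking the supremum over all of
these choices, put
\begin{equation}
\cR_i(U) = \sup \, \min_\Sigma R_\infty^\Sigma \in (-\infty, \infty].
\end{equation}
The minimum over the empty set is $\infty$. The choice of regular value does
not matter. Our first result is an O'Neill inequality for limits.

\begin{theorem} \label{main}
Suppose that the heat flows converge and that $R_\infty^{M_i} \ge r$. Suppose
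that either $U = X$ or $\{p_i\}$ is equicontinuous. Let $x \in U$ be good. \\
1. We have $\liminf_{i \to \infty} \cR_i(U) \ge r - R^X_\infty(x)$. \\
2. If the weights of the $M_i$ are constant then
$\liminf_{i \to \infty} \cR_i(U) \ge r - R^X_q(x)$.
\end{theorem}

The fiber term is often nonpositive for topological reasons. Call a closed
connected manifold $F$ {\em stably obstructed} if no product $F \times T^k$
admits a metric of positive scalar curvature. Examples are a point, the
infranilmanifolds \cite{GL1}, and the spin manifolds with nonzero
$\alpha$-invariant \cite{Rosenberg}.

\begin{theorem} \label{stable}
Suppose that the heat flows converge, that $R_\infty^{M_i} \ge r$, and that one
of the following holds. \\
a. The $p_i$ are equicontinuous fiber bundle projections with stably obstructed
fibers. \\
b. The $M_i$ are spin and the regular fibers have
$\alpha(F_i) \ne 0$ in $KO_q(\mathrm{pt})$. \\
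c. We have $q = 0$, the manifolds are oriented, and $\deg p_i \ne 0$. \\
Then $R^X_\infty \ge r$ almost everywhere. If the weights of the $M_i$ are
constant then $R^X_q \ge r$ almost everywhere. For $q = 0$, this means that
$\phi$ is constant and $R^X \ge r$.

Conversely, suppose that $F$ is not stably obstructed. Then for some $k \ge 1$
there are metrics on $F \times T^k$ with $\min R \to \infty$, for which the
projection to $T^k$ is uniformly Lipschitz and the heat flows converge to that
of a flat metric on $T^k$.
\end{theorem}

The coefficient $1/q$ is sharp, since for smooth $(g,\phi)$ the metrics
$g + i^{-2} \phi^{2/q} g_{T^q}$ have scalar curvature $R_q^X$. In cases b and
c, nothing is assumed about distances or volumes in $M_i$.

Suppose that the $M_i$ are connected and unweighted, have Ricci curvature
uniformly bounded below, and converge to $X$ in the measured Gromov--Hausdorff
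sense by means of the $p_i$. Then (\ref{heat}) holds automatically
\cite{CC,Ding}. Thus Lott's question has a positive answer under any of the
conditions a, b and c, and the upper Ricci bound is not needed. We do not
address whether a two-sided Ricci bound suffices with no condition on the
fibers. If the sectional curvature is bounded then the $p_i$ can be taken to be
bundles with infranil fibers \cite{CFG}, and we recover Lott's collapsing
theorem. If it is only bounded below, and $g$ is smooth, then the $p_i$ can
still be taken to be bundles \cite{Yamaguchi}. In this case, either
$R_q^X \ge r$ or, for all large $i$, the product of the fiber with some torus
admits positive scalar curvature.

Our last result says that a lower scalar curvature bound forces a collapse to
be asymptotically a Riemannian submersion. Normalize the measures $\mu_i$ on
$M_i$ and $\mu$ on $X$ to have mass one, and let $\cH^i_t$ and $\cH_t$ be the
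heat kernels. In the spirit of Kasue--Kumura \cite{KK}, we say that {\em the
heat kernels converge} if
$\| \cH^i_t - \cH_t \circ (p_i \times p_i) \|_\infty \to 0$ for each $t>0$.

\begin{theorem} \label{submersion}
Suppose that the heat kernels converge, that $R_\infty^{M_i} \ge r$, and that
one of the conditions a, b and c holds. Then there are smooth maps
$P_i : M_i \to X$ with $\sup d(P_i, p_i) \to 0$ and
\begin{equation}
\lim_{i \to \infty} \int_{M_i} |dP_i \circ dP_i^* - \mathrm{Id}| \, d\mu_i = 0.
\end{equation}
\end{theorem}

Without the curvature bound this fails for rapidly oscillating periodic metrics
on a torus. With a lower Ricci bound, estimates of this type are due to
Cheeger and Colding.

In the noncollapsed case, the basic stability result is Gromov's theorem that
$R \ge r$ is preserved by $C^0$-convergence of metrics \cite{Billiards,Bamler}.
It is a special case of Theorem \ref{stable}.a, with fiber a point. Other weak
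notions of noncollapsed convergence are treated by Mazurowski--Yao
\cite{MY1,MY2} and in \cite{IF1,IF2}; the last of these also detects scalar
curvature by dimension descent. Condition (\ref{heat}) is of a different
kind. It allows the dimension to drop, and it gives no pointwise control of
$dp_i$.

The proof has two ingredients. One is the method of oscillating test functions
from homogenization theory \cite{MT}. The other is a weighted form of Gromov's
cube inequality, which comes from the descent method of Schoen--Yau \cite{SY}
and from $\mu$-bubbles \cite{Four}. Descent in all dimensions has recently been
developed in \cite{BW,BZ,WWXZ}. We need a version that keeps track of a
cobordism class, and we prove one in Section \ref{cubesection}.

\section{Proof of Theorem \ref{main}} \label{mainsection}

Unless stated otherwise, integrals on a weighted manifold and on its
hypersurfaces include the weight. For a bounded function $V$ on a closed
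weighted manifold $Y$, let $\lambda_Y(V)$ be the lowest eigenvalue of $-4L+V$.
If $u > 0$ is smooth then
\begin{equation} \label{barta}
\lambda_Y(V) \ge \inf \, (V - 4 Lu/u).
\end{equation}
Multiplying the weight by $u^2$ changes $R_\infty$ to $R_\infty - 4Lu/u$. For a
map $h = (h^1, \ldots, h^n)$ we write $|\nabla h|^2 = \sum_a |\nabla h^a|^2$.
The next proposition will be proved in Section \ref{cubesection}.

\begin{proposition} \label{cube}
Let $M$ be a smooth closed weighted manifold of dimension at least two. Let
$O \subset M$ be open and let $h : O \to \R^n$ be smooth and proper, with
$|\nabla h| = o(|h|^2)$ as $|h| \to \infty$. Suppose that for some $c \in \R$,
\begin{equation} \label{cubehyp}
R_\infty + |h|^2 - 2 \sum_a |\nabla h^a| > c \quad \text{on } O.
\end{equation}
Then for a regular value $\xi$ of $h$, the manifold $h^{-1}(\xi) \times T^n$ is
framed cobordant in $O \times T^n$ to a closed submanifold $\Sigma$ that has a
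metric and a weight for which $R_\infty^\Sigma > c$ and the projection to $M$
is $1$-Lipschitz.
\end{proposition}

We will use (\ref{heat}) only through the following consequence. Each
$u \in C^\infty(X)$ has {\em approximants} $u_i \in C^\infty(M_i)$, meaning that
\begin{equation} \label{approx}
\|u_i - u \circ p_i\|_\infty + \|L_i u_i - (Lu) \circ p_i\|_\infty
\to 0.
\end{equation}
Indeed, the Laplace transform of (\ref{heat}) shows that
$(1-L_i)^{-1}((u - Lu) \circ p_i)$ satisfies (\ref{approx}). We make it smooth
by applying the heat flow for a very short time.

The gradients of approximants need not be bounded. However, their squared norms
converge as quadratic forms.

\begin{lemma} \label{forms}
If $u_i$ are approximants of $u$ then there are $\epsilon_i \to 0$ so that for
all $v \in H^1(M_i)$,
\[
\left| \int_{M_i} \left( |\nabla u_i|^2 - |\nabla u|^2 \circ p_i \right) v^2
\right| \le \epsilon_i \|v\|_{H^1}^2 .
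\]
\end{lemma}

\begin{proof}
For smooth $w$, we have
$\int |\nabla w|^2 v^2 = - \int w (L_i w) v^2 -
2 \int w v \langle \nabla w, \nabla v \rangle$. Hence
\begin{equation} \label{cacc}
\int |\nabla w|^2 v^2 \le 2 \|w\|_\infty \int |L_i w| v^2 +
4 \|w\|_\infty^2 \int |\nabla v|^2 .
\end{equation}
In particular, $\int |\nabla u_i|^2 v^2 \le C \|v\|_{H^1}^2$. Let $(u^2)_i$ be
approximants of $u^2$ and put $e_i = \frac12 (u_i^2 - (u^2)_i)$. Then
$\|e_i\|_\infty \to 0$ and
\[
L_i e_i = |\nabla u_i|^2 - |\nabla u|^2 \circ p_i + o(1),
\]
with a uniform error term. Now (\ref{cacc}) with $w = e_i$ gives
$\int |\nabla e_i|^2 v^2 \le o(1) \|v\|_{H^1}^2$. The lemma follows from
$\int (L_i e_i) v^2 = -2 \int v \langle \nabla e_i, \nabla v \rangle$.
\end{proof}

We next localize at a point $x \in U$. Let $z : X \to \R^n$ be a smooth map
such that $z(x) = 0$ and $dz_x$ is an isometry. We want open sets
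$x \in U_0 \subset U_1$ so that $x$ is the only zero of $z$ in
$\overline{U_1}$, and
\begin{equation} \label{sep}
\liminf_{i \to \infty}
\dist \left( p_i^{-1}(U_0), M_i - p_i^{-1}(U_1) \right) > 0 .
\end{equation}
If $\{p_i\}$ is equicontinuous then two small concentric balls in $U$ will do.

If $U = X$, we first take products with a circle. Replace $M_i$, $X$, $p_i$,
$x$ and $n$ by $M_i \times S^1$, $X \times S^1$, $p_i \times \mathrm{Id}$,
$(x,0)$ and $n+1$. Approximants still exist, since sums of products of
functions are $C^2$-dense. Replace $z$ by $(z, (1-\chi)\theta + \chi)$. Here
$\theta \in C^\infty(S^1)$ agrees with the angular coordinate on $[-1,1]$, and
$\chi \in C^\infty(X)$ is zero near $x$ and one near the other zeros of $z$.
We can then take $U_0 = X \times (-\frac12, \frac12)$ and
$U_1 = X \times (-1,1)$. The cobordisms constructed below will lie over
$M_i \times (-1,1)$, so they are allowed in the definition of the original
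$\cR_i(X)$. We keep the notation $\cR_i(U)$ for this original quantity.

In either case, choose a continuous function $\rho$ on $X$, positive away from
$x$, with $\rho = |z|^2$ near $x$, $\rho \le |z|^2$ on $U_1$, and
$\rho \le \frac12 |z|^2$ on $U_1 - U_0$. For $K > 0$, put
\begin{equation}
W_K = K^2 \rho - Kn - K |\nabla z|^2 .
\end{equation}
Let $z_i$ be approximants of $z$. For later use we allow $r$ to be a continuous
function on $X$, and assume only that $R_\infty^{M_i} \ge r \circ p_i - o(1)$
uniformly.

\begin{lemma} \label{local}
Let $b_i$ be uniformly bounded continuous functions on $M_i$ that vanish
outside of $p_i^{-1}(U_0)$ and satisfy $b_i \le (|\nabla z_i^1| - 1)^2$. For
each sufficiently large $K$, as $i \to \infty$,
\[
\cR_i(U) \ge \lambda_{M_i} \big( (r + W_K) \circ p_i + K b_i \big) - o(1).
\]
\end{lemma}

\begin{proof}
By (\ref{sep}), for large $i$ there are smooth functions
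$\sigma_i : M_i \to [0,1]$ with uniformly bounded gradients, equal to one on
$p_i^{-1}(U_0)$ and supported in $p_i^{-1}(U_1)$. On $O = \{\sigma_i > 0\}$,
put $\omega = K \sigma_i^{-2}$ and $h = \omega z_i$. Over $U_1 - U_0$, the
function $|z_i|$ is bounded away from zero. Hence $h$ is proper and, for fixed
$i$, we have $|\nabla h| = O(\sigma_i^{-3}) = o(|h|^2)$. The linear homotopy
from $z_i$ to $z \circ p_i$ shows that a regular fiber of $h$ is framed
cobordant to $F_i$ in $p_i^{-1}(U_1)$.

From the identity
$2 \omega |\nabla z_i^a| = K |\nabla z_i^a|^2 + \omega^2/K -
K (|\nabla z_i^a| - \omega/K)^2$, we get
\[
|h|^2 - 2 \sum_a |\nabla h^a| \ge
\omega^2 \left( |z_i|^2 - \frac nK \right) - 2 \sqrt n \, |z_i| |\nabla \omega|
- K |\nabla z_i|^2 + K b_i .
\]
Over $U_0$ we have $\omega = K$, and the first two terms on the right add up to
at least $K^2 \rho \circ p_i - Kn - o(1)$. Elsewhere
$|\nabla \omega| \le C \omega^2/K$, with $C$ independent of $i$ and $K$. There
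they add up to at least $\omega^2 (|z_i|^2 - C'/K) \ge K^2 \rho \circ p_i$, if
$K$ and $i$ are large. Thus the left-hand side of (\ref{cubehyp}) is at least
$V_i - o(1)$, where
\[
V_i = (r + K^2 \rho - Kn) \circ p_i - K |\nabla z_i|^2 + K b_i .
\]
Multiply the weight of $M_i$, on each component, by the square of the ground
state of $-4L_i + V_i$, after a small uniform smoothing of $V_i$. Then
(\ref{cubehyp}) holds with $c = \lambda_{M_i}(V_i) - o(1)$. Proposition
\ref{cube} gives $\cR_i(U) \ge \lambda_{M_i}(V_i) - o(1)$.

Let $Q_i$ be the quadratic form of $-4L_i + (r + W_K) \circ p_i + Kb_i$. Its
potential is bounded independently of $i$, so $\|v\|_{H^1}^2 \le Q_i(v) + C$
when $\|v\|_2 = 1$. For such $v$, Lemma \ref{forms} shows that the form of
$-4L_i + V_i$ is at least $(1 - o(1)) Q_i(v) - o(1)$. The lemma follows.
\end{proof}

Now suppose that $x$ is good. Choose a smooth metric $g_0$ and a smooth
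function $f_0$ with the same $2$-jets at $x$ as $g$ and $f$. Take $z$ to be
normal coordinates for $g_0$ near $x$. Writing $\Ric$ for the Ricci tensor at
$x$, we have
\begin{gather} \label{normal}
|\nabla z|^2 = n + \tfrac13 \Ric(z,z) + o(|z|^2), \qquad
\Delta \tfrac{|z|^2}{2} = n - \tfrac13 \Ric(z,z) + o(|z|^2), \\
\left| \nabla \tfrac{|z|^2}{2} \right|^2 = |z|^2 + o(|z|^4). \notag
\end{gather}
Fix $\epsilon > 0$. Choose $G, \psi \in C^\infty(X)$ so that near $x$,
\[
G = \tfrac12 |z|^2 - \tfrac{\epsilon}{4} |z|^4, \qquad
\psi = - \tfrac14 \Ric(z,z) - f_0 .
\]
We take $G$ to be constant outside of a small ball, and within the ball to be a
function of $|z|$ with derivative between $0$ and $|z| - \epsilon |z|^3$. Then
$|\nabla G|^2 < \rho$ away from $x$. For $u = e^{-(KG + \psi)/2}$, we have
$W_K - 4Lu/u = K^2 S_2 + K S_1 + S_0$, where by (\ref{normal}),
\begin{align*}
S_2 & = \rho - |\nabla G|^2 = 2 \epsilon |z|^4 + o(|z|^4), \\
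S_1 & = 2 LG - 2 \langle \nabla G, \nabla \psi \rangle - n - |\nabla z|^2
= -2(n+2) \epsilon |z|^2 + o(|z|^2), \\
S_0 & = 2 L \psi - |\nabla \psi|^2 = - R_\infty^X(x) + o(1)
\end{align*}
as $z \to 0$. The Ricci terms in $S_1$ cancel because
$-\frac23 + 1 - \frac13 = 0$. On a neighborhood of $x$ that does not depend on
$K$, it follows that
\begin{align*}
r + W_K - 4Lu/u & \ge r(x) - R_\infty^X(x) +
\epsilon \left( K^2 |z|^4 - (2n+5) K |z|^2 - 1 \right) \\
& \ge r(x) - R_\infty^X(x) - C_n \epsilon .
\end{align*}
Since $S_2 > 0$ away from $x$, the last bound holds on all of $X$ when $K$ is
large. Apply (\ref{barta}) to approximants of $u$, and use Lemma \ref{local}
with $b_i = 0$. Letting $\epsilon \to 0$ gives
\begin{equation} \label{variable}
\liminf_{i \to \infty} \cR_i(U) \ge r(x) - R_\infty^X(x).
\end{equation}
This establishes Theorem \ref{main}.1.

For the second part, we return to the original manifolds and a constant $r$,
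and we make a conformal change. Given $\xi \in T_xX$ and $\epsilon > 0$, choose
$a \in C^\infty(X)$ with $a(x) = 0$, $\nabla a(x) = \xi$ and
$|a| \le \epsilon$. Give $X$ the metric $e^{2a} g$ and the weight
$e^{qa} \phi$. Its Laplacian becomes
$\widetilde L = e^{-2a} (L + (N-2) \langle \nabla a, \nabla \cdot \rangle)$. A
direct computation gives
\begin{equation} \label{conf}
e^{2a} \widetilde R_\infty = R_\infty - 2(N-1) La - (N-1)(N-2) |\nabla a|^2
- 2 \langle \nabla a, \nabla f \rangle + q |\nabla a|^2 .
\end{equation}

If $N \ge 3$, let $w_i$ be approximants of $w = e^{(N-2)a/2}$ and put
$\widetilde g_i = w_i^{4/(N-2)} g_i$, with constant weight. Then
\begin{align*}
\widetilde \Delta_i v & = w_i^{-\frac{N+2}{N-2}}
\left( \Delta_i (w_i v) - v \Delta_i w_i \right), \\
R(\widetilde g_i) & = w_i^{-\frac{4}{N-2}}
\left( R(g_i) - \frac{4(N-1)}{N-2} \frac{\Delta_i w_i}{w_i} \right).
\end{align*}
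The first equation shows that $(wu)_i / w_i$ are approximants of $u$ for the
new operators. The second gives
$R(\widetilde g_i) \ge \widetilde r \circ p_i - o(1)$, where
\[
\widetilde r = e^{-2a}
\left( r - 2(N-1) La - (N-1)(N-2) |\nabla a|^2 \right).
\]
If $N = 2$, take $\widetilde g_i = e^{2a_i} g_i$ with $a_i$ approximants of
$a$. The same bound holds, and the old approximants still work. In both cases
equicontinuity is unaffected.

For large $i$ we have $e^{3\epsilon} \widetilde g_i \ge g_i$. Rescaling the
metrics on the manifolds $\Sigma$ then shows that
$\cR_i(U) \ge e^{-3\epsilon} \widetilde \cR_i(U)$. Apply (\ref{variable}) to the
new sequence, use (\ref{conf}), and let $\epsilon \to 0$. The result is
\[
\liminf_{i \to \infty} \cR_i(U) \ge
r - R_\infty^X(x) + 2 \langle \xi, \nabla f(x) \rangle - q |\xi|^2 .
\]
The supremum of the right-hand side over $\xi$ is $r - R_q^X(x)$, also when
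$q = 0$. This establishes Theorem \ref{main}.2.

\section{Proof of Theorem \ref{stable}} \label{stablesection}

Let $U$ be a coordinate ball in case a, and let $U = X$ in cases b and c. By
Theorem \ref{main}, it is enough to show that $\cR_i(U) \le 0$. If not, some
$\Sigma$ in the definition of $\cR_i(U)$ has $R_\infty > 0$. After multiplying
by a flat torus, we can assume that $k \ge 5$. The operator $-4\Delta + R$ on
$\Sigma$ is positive, and hence so is the conformal Laplacian. Thus $\Sigma$
admits positive scalar curvature.

In case a we have $p_i^{-1}(U) \cong F_i \times \R^n$. Put
$Z = F_i \times T^k$. The framed cobordism $W$ from $\Sigma$ to $Z$ has a
retraction to $Z$, given by projection, and $TW$ is stably the pullback of
$TZ$. By surgeries on spheres of dimension at most two in the interior of $W$,
we can make the inclusion $Z \to W$ two-connected. Then $Z$ is obtained from
$\Sigma$ by surgeries of codimension at least three, and so $Z$ admits positive
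scalar curvature \cite{GL2,SY}; see \cite{RS} for this standard bordism
argument. This is a contradiction.

In case b, $\Sigma$ is spin cobordant over $T^k$ to $F_i \times T^k$. Its index
in $KO_{q+k}(C^*_\R \Z^k) \cong KO_{q+k}(T^k)$ has $\alpha(F_i)$ as a
component. But this index vanishes in the presence of positive scalar curvature
\cite{Rosenberg}.

In case c, $\Sigma$ is a closed oriented manifold with a map of nonzero degree
to $T^k$. Such a manifold has no metric of positive scalar curvature, by
\cite{SY} if $k \le 7$ and by \cite[Theorem A]{BZ} in general.

For the converse, let $g_1$ have positive scalar curvature on $F \times T^k$,
with $k \ge 1$. Let $M_i$ be the cover $F \times \R^k/(i\Z)^k$, with the metric
$i^{-2} g_1$, and put $p_i(y,\xi) = \xi/i \in T^k$. These maps are uniformly
Lipschitz and $\min R \to \infty$. By Hodge theory there are $g_1$-harmonic
functions $\Xi^a$ on $F \times \R^k$ such that $\Xi^a - \xi^a$ is periodic. Let
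$A^{ab}$ be the mean of $\langle \nabla \Xi^a, \nabla \Xi^b \rangle$ over
$F \times T^k$. This is a positive definite matrix. Solve
$\Delta \chi^{ab} = A^{ab} - \langle \nabla \Xi^a, \nabla \Xi^b \rangle$ on
$F \times T^k$. Given $u \in C^\infty(T^k)$, put
\[
u_i = u(\Xi/i) + i^{-2} \sum_{a,b} \chi^{ab} \, (\partial_a \partial_b u)(\Xi/i).
\]
Then (\ref{approx}) holds for $L = \sum A^{ab} \partial_a \partial_b$, with an
error of $O(1/i)$. Since $C^\infty(T^k)$ is a core for $L$, the Trotter--Kurtz
theorem \cite[Chapter 1, Theorem 6.1]{EK} gives (\ref{heat}).

\section{Proof of Theorem \ref{submersion}}

Any weak limit $\mu'$ of $(p_i)_* \mu_i$ satisfies
$\int \cH_t(x, \cdot) \, d\mu' = 1$ for all $x$ and $t$; note that the $p_i$ are
onto. Hence $\mu' = \mu$, and the heat flows converge.

We claim that if $B_i$ are uniformly bounded functions and
$(p_i)_*(B_i \mu_i) \to B \mu$ weakly, then
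\begin{equation} \label{lsc}
\liminf_{i \to \infty} \lambda_{M_i}(B_i) \ge \lambda_X(B).
\end{equation}
Let $v_i$ be normalized ground states. They have bounded energy, so
$\|v_i - e^{tL_i} v_i\|_2^2 \le Ct$. Along a subsequence,
$(p_i)_*(v_i \mu_i) \to v \mu$ for some $v \in L^2(X)$. Then
$e^{tL_i} v_i - (e^{tL} v) \circ p_i \to 0$ uniformly for each $t > 0$. It
follows that $\|v\|_2 = 1$ and $\int B_i v_i^2 \to \int B v^2$. Also,
\[
\int |\nabla v_i|^2 \ge \frac{1 - \|e^{tL_i} v_i\|_2^2}{2t} \to
\frac{1 - \|e^{tL} v\|_2^2}{2t},
\]
and the last expression tends to $\int |\nabla v|^2$ as $t \to 0$. This proves
(\ref{lsc}). The same argument applies after taking products with a circle.

Let $u_i$ be approximants of $u \in C^\infty(X)$. We will show that
\begin{equation} \label{strong}
\int_{M_i} \left( |\nabla u_i| - |\nabla u| \circ p_i \right)^2 \to 0.
\end{equation}
Let $\beta_i$ be the minimum of the integrand and $1$. After passing to a
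subsequence, $(p_i)_*(\beta_i \mu_i) \to \beta \mu$. Lemma \ref{forms}, with
$v = 1$, gives $\int |\nabla u_i|^2 \to \int |\nabla u|^2$. Also,
$|\nabla u_i| \ge |\nabla u| \circ p_i - C \beta_i^{1/2}$. On expanding the
square, we see that (\ref{strong}) holds if $\beta |\nabla u| = 0$ almost
everywhere.

Suppose instead that $x$ is a Lebesgue point of $\beta$ with $\beta(x) > 0$ and
$c = |\nabla u(x)| > 0$. Take $U \ni x$ as in Section \ref{stablesection}.
Localize at $x$ as in Section \ref{mainsection}, with $z^1 = (u - u(x))/c$ and
$z_i^1 = (u_i - u(x))/c$. Let $\chi_0 : X \to [0,1]$ be a cutoff function
supported in $U_0$, with $\chi_0(x) = 1$. The functions
\[
b_i = c^{-2} (\chi_0 \circ p_i)
\left( \tfrac12 \beta_i - (|\nabla u| - c)^2 \circ p_i \right)
\]
satisfy the hypotheses of Lemma \ref{local}. We have
$(p_i)_*(b_i \mu_i) \to b \mu$, where $b$ has the Lebesgue value
$b(x) = \beta(x)/(2c^2) > 0$. Since $\cR_i(U) \le 0$, Lemma \ref{local} and
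(\ref{lsc}) give
\begin{equation} \label{contra}
\lambda_X(W_K + Kb) \le -r \quad \text{for all large } K.
\end{equation}
The corresponding normalized ground states satisfy
$\int (4 |\nabla v|^2 + K^2 \rho v^2) \le CK$. In the coordinates
$\xi = \sqrt K z$, and after renormalization, they therefore subconverge
strongly in $L^2(\R^n)$ and weakly in $H^1_{loc}$. The bounded function
$b - n - |\nabla z|^2$ converges locally in measure to $b(x) - 2n$. The lowest
eigenvalue of $-4\Delta + |\xi|^2$ on $\R^n$ is $2n$. Hence
$\liminf_{K \to \infty} K^{-1} \lambda_X(W_K + Kb) \ge b(x) > 0$, which
contradicts (\ref{contra}). This proves (\ref{strong}).

By polarization,
$\langle \nabla u_i, \nabla u_i' \rangle -
\langle \nabla u, \nabla u' \rangle \circ p_i \to 0$ in $L^1$ for all
$u, u' \in C^\infty(X)$. Let $\iota$ be a smooth embedding of $X$ in a
Euclidean space, let $\iota_i$ be approximants of $\iota$, and let $\Pi$ be a
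smooth retraction of a tubular neighborhood onto $X$. By the chain rule, the
maps $P_i = \Pi \circ \iota_i$ have the required properties.

\section{Proof of Proposition \ref{cube}} \label{cubesection}

A $\mu$-bubble may be singular. In its place we use the double of a smooth band
that lies between two $\mu$-bubbles. This accounts for the circle factors.

\begin{lemma} \label{step}
Let $Y$ be a smooth closed weighted manifold of dimension at least two, and let
$\pm 1$ be regular values of $t \in C^\infty(Y)$. Let $\eta$ be a smooth
function on $\{|t| < 1\}$ that tends to $\pm \infty$ as $t \to \pm 1$. Given
$\epsilon > 0$, there is a $\Psi \in C^\infty(Y \times S^1)$ with the following
properties. Zero is a regular value, and $\pm \Psi > 0$ where $\pm t \ge 1$.
The manifold $Y' = \Psi^{-1}(0)$ has a metric and a weight for which the
projection $\pi : Y' \to Y$ is $1$-Lipschitz and
\[
R_\infty^{Y'} \ge (R_\infty^Y + \eta^2 - 2 |\nabla \eta|) \circ \pi - \epsilon .
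\]
\end{lemma}

We first deduce the proposition. By the growth condition, there is a
$\kappa \in (0,1)$ so that
\[
R_\infty + (1-\kappa) |h|^2 - 2 \sum_a |\nabla h^a| > c + \kappa
\quad \text{on } O.
\]
Choose $T$ so large that $2 |\nabla h| \le \kappa T^2$ on the compact set
$E = h^{-1}([-\pi T, \pi T]^n)$, and $|\xi| < T$. Extend $h$ from a neighborhood
of $E$ to a smooth map $\widehat h$ on $M$.

Starting with $Y_0 = M$, construct $Y_a \subset Y_{a-1} \times S^1$ by applying
Lemma \ref{step}, with $\epsilon = \kappa/n$, to the pullbacks of
\[
t = \frac{2 \widehat h^a}{\pi T_a}, \qquad
\eta = T_a \tan \frac{\widehat h^a}{T_a}.
\]
Here $T_a \in [T, 2T]$ is chosen by Sard's theorem. Where $\eta$ is defined on
$E$, we have
\[
\eta^2 - 2 |\nabla \eta| =
\eta^2 \left( 1 - 2 T_a^{-2} |\nabla h^a| \right) - 2 |\nabla h^a|
\ge (1-\kappa) (h^a)^2 - 2 |\nabla h^a| .
\]
Pullback by a $1$-Lipschitz map does not increase gradients. Hence the part
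$\Sigma$ of $Y_n$ that lies over $E$ has $R_\infty > c$.

Extend the defining functions $\Psi_a$ to $M \times T^n$, keeping their sign
conditions. Then $Y_n$ is the transverse zero set of
$(\Psi_1, \ldots, \Psi_n)$. The linear homotopy from this map to
$\widehat h - \xi$ has zeros only over $\widehat h^{-1}((-\pi T, \pi T)^n)$. The
part of this set in $E$ is both open and closed in it. After a small
perturbation, the zeros of the homotopy over $E$ give the required cobordism.

It remains to prove Lemma \ref{step}. We can assume that $Y$ is connected.
Volumes and areas are weighted and are denoted by $|\cdot|$. The weighted
perimeter is $P$. A boundary with outward normal $\nu$ has weighted mean
curvature $H_f = H - \partial_\nu f$. For $m \in C^\infty(Y)$, put
$\cA_m(\Omega) = P(\Omega) - \int_\Omega m$.

We use the following standard facts about minimizers of $\cA_m$ among all sets
of finite perimeter \cite[Part III]{Maggi}. They are uniform when
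$\|m\|_\infty$ is bounded. A minimizer can be taken to be open, with lower
density bounds for it and its complement at each boundary point. Off a closed
singular set of zero area, its boundary is smooth and has $H_f = m$. Sequences
of minimizers subconverge to minimizers, and their blowups subconverge to
perimeter minimizers in Euclidean space. In both cases the boundaries converge
locally in the Hausdorff sense, and a limit of singular points is singular. A
boundary point that is touched by a ball, from either side, is regular.

\smallskip
{\em Step 1: Confinement.}
Choose a vector field $Z$ with $|Z| \le 1$ that equals $\nabla t/|\nabla t|$
near $\{|t| = 1\}$. Take $\tau_0 < \tau_1 < 1$ close to $1$. Without changing
$\eta$ on $\{|t| \le \tau_1\}$, we can replace it by a smooth function on $Y$
with $\pm \eta > \max |\phi^{-1} \operatorname{div}(\phi Z)|$ on
$\{\pm t \ge \tau_0\}$. Put $A = \max |\eta|$.

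By the divergence theorem, intersecting a set with $\{\pm t < \tau_0\}$ strictly
decreases $\cA_{\mp \eta}$, unless it removes a null set. Now suppose that
$|m| \le 3A + 2$ and that $m$ is sufficiently $L^1$-close to $\mp \eta$. By
compactness and the density bounds, the closure of any minimizer of $\cA_m$ lies
in $\{\pm t < \tau_1\}$.

\smallskip
{\em Step 2: Large mean curvature near the singularities.}
Fix a small $\delta \in (0,1)$. We claim that there are smooth functions
$0 \le b_\pm \le 2A+1$ with arbitrarily small $L^1$-norms, and minimizers
$\Omega_\pm$ for
\[
m_\pm = \mp \eta + \delta + b_\pm ,
\]
such that $b_\pm = 2A+1$ near the singular set of $\partial \Omega_\pm$.

Fix a sign and a small $\ell > 0$. Start with $b = 0$ and any minimizer.
Suppose that the current minimizer has a singular point $y$ at distance at least
$\ell$ from all previously selected points. Select $y$, and increase $b$ within
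$B(y, 2\ell)$ so that it equals $2A+1$ on $B(y, \ell)$. Because
$P(\Omega \cup \Omega') + P(\Omega \cap \Omega') \le P(\Omega) + P(\Omega')$,
the union of the old minimizer with any new minimizer is a new minimizer. Use
this union and repeat. The process stops after finitely many steps. It is enough
to show that the $2\ell$-neighborhood of the set $S$ of selected points has
small volume.

The set $S$ consists of singular points of nested minimizers. We show that it
is uniformly porous: there are $c_0, r_0 > 0$, independent of $\ell$, so that
each $B(y,r)$ with $y \in S$ and $r \le r_0$ contains a ball of radius $c_0 r$
that misses $S$. If not, blow up along a sequence of counterexamples. The
minimizers belonging to the centers converge to a perimeter minimizer
$\Omega^\infty$ with $0 \in \partial \Omega^\infty$, and the sets $S$ become
dense in the unit ball. Choose a regular point of $\partial \Omega^\infty$ in
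this ball. It is a limit of points of $S$, and so is a singular boundary point
of a second limit minimizer. The two limits are nested. Hence a ball touches
the second boundary at that point, which is a contradiction.

Porosity implies that the $2\ell$-neighborhood of $S$ has volume at most
$C \ell^\alpha$, with $C, \alpha > 0$ independent of $\ell$
\cite[Theorem 5.2]{Luukkainen}. This proves the claim. By Step 1, we can assume
that $\overline{\Omega_\pm} \subset \{\pm t < \tau_1\}$.

\smallskip
{\em Step 3: The open sets $\Omega_+$ and $\Omega_-$ cover $Y$.}
Adding $Y - (\Omega_+ \cup \Omega_-)$ to both sets does not increase the sum of
their perimeters. Since $m_+ + m_- \ge 2\delta$, this set is null. By the
density bounds, $Y - \overline{\Omega_+} \subset \Omega_-$.

We can assume that $\Omega_- \ne Y$. Put $d = \dist(\cdot, Y - \Omega_-)$.
Nearest boundary points are regular, so for small $s$, Laplacian comparison
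gives
\[
Ld \le -m_- + Cd \le m_+ - \delta
\]
in the sense of distributions on $\{0 < d < s\}$. Test this against
$(s-d)_+ \min(1, j \dist(\cdot, \Omega_+))$ and let $j \to \infty$. By the
Heintze--Karcher estimate, the Jacobian of the normal exponential map of
$\partial \Omega_+$ is at most $1 + O(1/j)$ along minimizing segments of length
at most $1/j$. Writing $Z_s = \{d < s\} - \overline{\Omega_+}$, we obtain
\[
|Z_s| - \int_{\partial \Omega_+} (s-d)_+ - \int_{Z_s} m_+ (s-d)
\le - \delta \int_{Z_s} (s-d).
\]
By the coarea formula, the left-hand side equals
\[
\int_0^s \left( \cA_{m_+}(\Omega_+ \cup Z_\sigma) - \cA_{m_+}(\Omega_+) \right)
d\sigma \ge 0.
\]
Thus $Z_s$ is empty. Hence $\Omega_+$ contains $\{d < s\}$, and in particular
it contains $Y - \Omega_-$.

\smallskip
{\em Step 4: Smoothing.}
This step is a local version of Gromov's smoothing of mean convex boundaries
\cite{Stein}. Let $\Omega$ be $\Omega_+$ or $\Omega_-$, and put
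$a = A + \delta$. We construct a smooth domain $\Omega' \subset \Omega$, with
$\Omega - \Omega'$ in an arbitrarily small neighborhood of $\partial \Omega$, so
that $H_f > a$ on $\partial \Omega' - \partial \Omega$.

Where $du \ne 0$, put
\[
Q(u) = - \Tr \left( \Hess u |_{\ker du} \right)
+ \langle \nabla f, \nabla u \rangle - a |\nabla u| .
\]
Then $Q(u) > 0$ means that the superlevel sets of $u$ have $H_f > a$. By Step 2,
$m_\pm \ge a+1$ on an open neighborhood of the singular set. Choose a cutoff
function $0 \le \chi \le 1$ supported there, and an open neighborhood $O_0$ of
the singular set with $\chi = 1$ near $\overline{O_0}$. Now let $d$ be the
signed distance from $\partial \Omega$, positive in $\Omega$. For small $s > 0$,
put
\[
u_0 = d - s \chi, \qquad C_0 = \{u_0 = 0\} \cap \overline{O_0}.
\]
Near each point of $\{u_0 = 0\} - C_0$, the function $u_0$ is smooth and
$du_0 \ne 0$. If the point is in $\supp \chi$ then $Q(u_0) > 0$.

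Let $y \in C_0$. A nearest point of $\partial \Omega$ is regular and has
$H_f \ge a+1$. Take a hypersurface that touches $\Omega$ there from outside,
with slightly smaller second fundamental form. The distance to it is smooth near
$y$ and is an upper barrier for $d$. By the Riccati equation it has $Q > 0$ at
$y$, provided that $s$ is small in terms of a lower bound for
$\Ric + \Hess f$.

Subtract $s$ from this barrier. Without changing its $2$-jet at $y$, modify and
extend it to a smooth function on $Y$ that exceeds $u_0$ except at $y$. Then
subtract a very small constant. The resulting function is negative at $y$.
Wherever it is at most $u_0$, it has nonzero differential and $Q > 0$, and
$\chi = 1$. By compactness, there are finitely many such functions
$u_1, \ldots, u_l$ whose minimum is negative on $C_0$.

Consequently, if $u_j(y) = \min_{0 \le j' \le l} u_{j'}(y) = 0$ then $u_j$ is
smooth near $y$ and $du_j(y) \ne 0$. If also $y \in \supp \chi$ then
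$Q(u_j)(y) > 0$. If $j \ge 1$ then $\chi(y) = 1$.

Let $\zeta$ be the smooth function that vanishes on $[1, \infty)$, has
$\zeta(0) = 1$, and has $-\zeta'(v)$ proportional to $e^{-v - 1/(1-v)}$ for
$v < 1$. Then $\zeta'' \ge |\zeta'|$. For small $\tau > 0$ and $c \in [1,2]$,
put
\[
\Phi = \zeta(u_0/\tau) + c \sum_{j=1}^l \zeta(u_j/\tau), \qquad
\Omega' = \{\Phi < 1\}.
\]
Then $\{\min_j u_j \ge \tau\} \subset \Omega' \subset \Omega$. On
$\{\Phi = 1\}$ we have $0 \le \min_j u_j < \tau$, and only the indices with
$u_j \le \tau$ contribute. By the preceding paragraph and compactness, $\Phi$ is
smooth near $\{\Phi = 1\}$. Outside of $\supp \chi$, this set coincides with
$\partial \Omega$. It is a regular level set for generic $c$, since at each of
its points either $\partial_c \Phi > 0$ or $d\Phi$ is a nonzero multiple of
$du_0$.

At a point of $\partial \Omega' \cap \supp \chi$, write
$-d\Phi = \sum_j \lambda_j \, du_j$, where the $\lambda_j \ge 0$ come from the
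chain rule. Let $\theta_j$ be the norm of the restriction of $du_j$ to
$\ker d\Phi$. For the contributing indices, $Q(u_j)$ and $|du_j|$ have positive
lower bounds and $|\Hess u_j|$ has an upper bound, all independent of $\tau$.
The traces of $\Hess u_j$ on $\ker d\Phi$ and $\ker du_j$ therefore differ by at
most $C \theta_j$. Using $\zeta'' \ge |\zeta'|$, $a \ge 0$ and the triangle
inequality, we get
\[
Q(-\Phi) \ge \sum_j \lambda_j
\left( Q(u_j) - C \theta_j + \tau^{-1} \theta_j^2 \right) > 0
\]
for small $\tau$, as required.

\smallskip
{\em Step 5: An inequality on the band.}
By Steps 3 and 4, we can assume that $\Omega_+' \cup \Omega_-' = Y$. Put
$B = \Omega_+' \cap \Omega_-'$. Its closure lies in $\{|t| < \tau_1\}$, and its
boundary is the disjoint union of $\partial \Omega_+'$ and
$\partial \Omega_-'$. Let $\Gamma_\pm = \partial B \cap \partial \Omega_\pm$,
and let $\Gamma_0$ be the rest of $\partial B$. Since $B$ touches
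$\partial \Omega_\pm$ from inside,
\begin{equation} \label{mean}
H_f \ge \mp \eta + \delta \ \text{ on } \Gamma_\pm, \qquad
H_f \ge |\eta| + \delta \ \text{ on } \Gamma_0 .
\end{equation}
Let $D$ be a smooth domain whose boundary is transverse to $\partial B$.
Comparing $\Omega_\pm$ with $\Omega_\pm - (B \cap D)$ gives
\[
|\Gamma_\pm \cap D| - |\Gamma_\mp \cap D| \le
|\Gamma_0 \cap D| + |B \cap \partial D| + \int_{B \cap D} m_\pm .
\]
Given a smooth function $w$, take $D = \{\pm w > \sigma\}$, integrate over
$\sigma > 0$, and add the two inequalities. With $b = b_+ + b_-$, the result is
\[
\int_{\Gamma_+} w - \int_{\Gamma_-} w - \int_{\Gamma_0} |w| \le
\int_B \big( |\nabla w| - \eta w + (\delta + b) |w| \big).
\]
Put $w = \eta v^2$; compare the use of one-sided minimality in \cite{Chen}. By
(\ref{mean}),
\begin{equation} \label{trace}
\int_{\partial B} (H_f - \delta) v^2 \ge
\int_B \Big( \big( \eta^2 - |\nabla \eta| - A(\delta + b) \big) v^2
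- 2 |\eta| |v| |\nabla v| \Big).
\end{equation}

To remove $b$, solve $L\psi = b - \overline b$ on $Y$, where $\overline b$ is
the mean of $b$. As $b$ is bounded and arbitrarily small in $L^1$, elliptic
estimates allow us to assume that $A \overline b \le \delta$ and
$A |\nabla \psi| \le \delta$. Integration by parts gives
\[
A \int_B b v^2 \le \delta \int_{\partial B} v^2 +
\delta \int_B (v^2 + 2 |v| |\nabla v|).
\]
Combine this with (\ref{trace}) and
$4 (|\eta| + \delta) |v| |\nabla v| \le 4 |\nabla v|^2 + (|\eta| + \delta)^2 v^2$
to obtain
\[
\int_B 4 |\nabla v|^2 + 2 \int_{\partial B} H_f v^2 \ge
\int_B \big( \eta^2 - 2 |\nabla \eta| - (4A+3) \delta \big) v^2 .
\]
Put $V = R_\infty^Y + \eta^2 - 2 |\nabla \eta| - (4A+3)\delta$. Replacing $v$ by
$\phi^{-1/2} v$, we get an inequality for the {\em unweighted} measures:
\begin{equation} \label{robin}
\int_B \left( 4 |\nabla v|^2 + (R - V) v^2 \right) \dvol +
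2 \int_{\partial B} H v^2 \dvol_{\partial B} \ge 0 .
\end{equation}

\smallskip
{\em Step 6: Doubling.}
Let $Y'$ be the double of $\overline B$, formed using geodesic collars. The
doubled metric is Lipschitz. After an integration by parts,
$\int R v^2 \dvol$ involves only first derivatives of the metric. For the
doubled metric, this expression is the sum over the two halves of
$\int_B R v^2 \dvol + 2 \int_{\partial B} H v^2 \dvol_{\partial B}$; see
\cite{LL}. Mollifications of the metric converge in $W^{1,s}$ for every
$s < \infty$. By the Sobolev inequality, the associated quadratic forms converge
in norm on $H^1(Y')$.

Define $\pi : Y' \to \overline B$ by changing the folding map, in a thin collar,
from $(y,\sigma) \mapsto (y, |\sigma|)$ to
$(y,\sigma) \mapsto (y, \gamma(\sigma))$. Here $\gamma$ is smooth and even, is a
positive multiple of $\sigma^2$ near zero, and has
$0 < \gamma' \le 1 + o(1)$ for $\sigma > 0$ as the collar shrinks. For a thin
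collar and a fine mollification, $\pi$ is $(1 + o(1))$-Lipschitz, and
(\ref{robin}) gives $-4\Delta + R - V \circ \pi \ge -o(1)$. Scale the metric by
a factor $1 + o(1)$ to make $\pi$ $1$-Lipschitz. After a small uniform smoothing
of $V$, take the square of the ground state on each component as the weight.
Then $R_\infty^{Y'} \ge V \circ \pi - o(1)$. This is the required bound if
$(4A+3)\delta < \epsilon$.

Finally, choose $t' \in C^\infty(Y)$, with regular values $\pm 1$, so that
$\Omega_\pm' = \{\pm t' < 1\}$. Put $\Psi(y, \theta) = t'(y) - \cos \theta$.
Zero is a regular value of $\Psi$, and $\pm \Psi > 0$ where $\pm t \ge 1$.
Define $\theta : Y' \to S^1$ by $\cos \theta = t' \circ \pi$, with
$\sin \theta$ of opposite signs on the two halves. Since $\gamma$ is quadratic
near zero, $(\pi, \theta)$ is a diffeomorphism from $Y'$ to $\Psi^{-1}(0)$. This
completes the proof of Lemma \ref{step}, and with it the proof of Proposition
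\ref{cube}.

\end{document}
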